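# A short proof of well-posedness for the periodic fifth-order modified KdV equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that the fifth-order modified KdV equation is globally and unconditionally well-posed in $H^s(\mathbb T)$ for every $s\ge2$. This contains Kwak's theorem for $s>2$, including its assertion about short-time Fourier restriction spaces. We compare an arbitrary solution with the flow of an ODE in $H^2$ that commutes with the equation. The commutation makes any stability estimate unnecessary.

## 1. Introduction

We consider real-valued solutions on $\mathbb T=\mathbb R/2\pi\mathbb Z$ of

$$u_t-\partial_x^5u+40uu_xu_{xx}+10u^2u_{xxx}+10u_x^3-30u^4u_x=0,\qquad u(0)=u_0. \tag{1}$$

Write $\partial f=f'=f_x$, $\int f=\frac1{2\pi}\int_0^{2\pi}f\,dx$, $\langle f,h\rangle=\int fh$ and $\hat f(n)=\int fe^{-inx}$. Norms and gradients refer to this normalized measure. Equation (1) reads

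$$u_t=X(u):=\partial G(u),\qquad G(u)=u''''-10u^2u''-10uu'^2+6u^5 .$$

Here $G$ is a gradient, since $u+G(u)=\nabla E(u)$ for

$$E(u)=\int \Big(\tfrac12u^2+\tfrac12u''^2+5u^2u'^2+u^6\Big).$$

The map $X:H^2\to H^{-3}$ is a continuous polynomial. A *solution* on an interval $I$ is a function $u\in C(I;H^2)$ that satisfies (1) in distributions. It then belongs to $C^1(I;H^{-3})$.

**Theorem 1.** *Let $s\ge2$ and $u_0\in H^s(\mathbb T)$.*

*(a) There is a solution $u\in C(\mathbb R;H^s)$ of (1). Its orbit is relatively compact in $H^s$.*

*(b) Every solution in $C(I;H^2)$, $0\in I$, with datum $u_0$ coincides with $u$ on $I$.*

*(c) For every $T>0$, the map $u_0\mapsto u$ is continuous from $H^s$ to $C([-T,T];H^s)$.*

*(d) For every $\eta\in C_c^\infty(\mathbb R)$ and $T\in(0,1]$,*

$$\eta(t)\sum_{n\in\mathbb Z}e^{i\left(nx-20n\int_0^t\|u(t')\|_{L^4}^4dt'\right)}\hat u(t,n)\ \in\ C([-T,T];H^s)\cap F^s(T),$$

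*where $F^s(T)$ is the short-time space of [14], recalled in Section 5.*

### Previous results

Kwak [14, Theorem 1.1] proved local well-posedness for $s>2$. There, uniqueness holds in the class described in (d), and continuity holds on the level sets of $\int u_0^2$ and $\int(u_0'^2+u_0^4)$. The proof combines short-time Fourier restriction norms with modified energies. Kwak and Lee [15] refined this method to reach $s\ge2$, with global well-posedness in $H^2$.

The best local result we know is due to Kato and Tsugawa [7]. They prove unconditional local well-posedness for $s\ge3/2$, for a family of equations that includes non-integrable ones. They use three successive normal form reductions, together with cancellations among the quintic and septic resonances.

For the related fifth-order KdV equation, Kappeler and Molnar [6] extended the flow continuously to $L^2(\mathbb T)$ by means of Birkhoff coordinates.

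### What is new

The contribution is the proof. It gives all of [14, Theorem 1.1], for all times and without the restrictions on uniqueness and continuity. Its only inputs are elementary facts about Sobolev spaces, the contraction principle, ODEs in Banach spaces and the Arzelà–Ascoli theorem. It needs no resonance analysis, modified energy, spectral theory or prior existence theory for smooth solutions. It does use integrability and the energy space, so it does not recover the non-integrable cases in [7, 14, 15] or the range $3/2\le s<2$ in [7].

We construct smooth vector fields $X_\varepsilon$ on bounded open subsets of $H^2$ that commute with $X$, conserve $E$, and satisfy $X-X_\varepsilon=O(\varepsilon)$ in $H^{-4}$. This is the method of commuting flows of Killip and Vişan [8]; see [1, 10] for higher-order KdV equations and [4, 5] for mKdV. That method is normally used to extend an already known smooth flow by continuity.

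Our main observation is that the flow $\Phi^\varepsilon_t$ of $X_\varepsilon$ can be composed with an *arbitrary* $H^2$ solution. By the symmetry of Hessians, its derivative acts on $H^{-3}$, which is exactly where $u_t$ lies. Every solution therefore satisfies

$$\|u(t)-\Phi_t^\varepsilon u_0\|_{H^{-4}}\lesssim \varepsilon|t| ,$$

and uniqueness follows at once. Different uses of integrability for unconditional uniqueness appear in [2, 18].

The other ingredients adapt known ideas. Generating conservation laws by a Riccati equation goes back to [17, 19]. The identities (5) are the diagonal Green's function identities (compare [5]), and Lemma 4 is the Lenard–Magri argument [16]. The interpolating path in Proposition 5 is that of the Alekseev–Gröbner variation of constants formula (see [3]). Recovering Sobolev norms from a generating function is due to [9, 11]. The correction term in Section 5 is a standard normal form step, akin to the correction in [13].

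We use freely that $H^m$ is an algebra for $m\ge1$, that $H^1\cdot H^{-1}\subset H^{-1}$, and that $L^1\subset H^{-1}$. For calculus and ODEs in Banach spaces, see [12].

## 2. A generating function

Fix $R>0$ and let $\mathcal O=\{u\in H^2:E(u)<R\}$. This is a bounded open subset of $H^2$, and it contains any given bounded set once $R$ is large. Constants may depend on $R$.

For $u\in\mathcal O$ and small real $\varepsilon$, define periodic functions $y$ and $z$ by

$$(1+\varepsilon\partial)y=u-\varepsilon^2uy^2,\qquad (1-\varepsilon\partial)z=u-2\varepsilon^2uyz. \tag{2}$$

The operators $(1\pm\varepsilon\partial)^{-1}$ have norm at most $1$ on every $H^m$. The contraction principle therefore gives $\varepsilon_0>0$ such that, for $|\varepsilon|\le\varepsilon_0$, these equations have unique solutions in a fixed ball of $H^2$. They depend smoothly on $u\in\mathcal O$. The same contraction in $H^m$, $m\ge2$, shows that

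$$\|u\|_{H^m}\le M\quad\Longrightarrow\quad\|y\|_{H^m}\le 2M\quad\text{for }|\varepsilon|\le\varepsilon_1(m,M,R). \tag{3}$$

Put

$$A_\varepsilon(u)=\tfrac12\int uy,\qquad g=yz,\qquad p=y(1-\varepsilon^2g),\qquad r=\tfrac12(z+p).$$

We write $r_\varepsilon$ and $g_\varepsilon$ when the parameter matters. For fixed $\varepsilon\ne0$, solving (2) for $y'$ and $z'$ shows that $u\mapsto r_\varepsilon$ is smooth and bounded from $\mathcal O$ to $H^3$.

The uniform $H^2$ bounds and (2) also show that $y-u$ and $z-u$ are $O(\varepsilon)$ in $H^1$. Hence, uniformly on $\mathcal O$,

$$r=u+O(\varepsilon),\qquad g=u^2+O(\varepsilon)\qquad\text{in }H^1. \tag{4}$$

**Lemma 2.** *For $0<\varepsilon\le\varepsilon_0$ we have $\nabla A_\varepsilon=r$ and*

$$r=u+\varepsilon^2(r''-2ug),\qquad g'=2ur',\qquad g=r^2+\varepsilon^2(g^2-r'^2). \tag{5}$$

*In particular, $r\in H^4$.*

*Proof.* The derivative $\dot y$ of $y$ in the direction $h$ satisfies

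$$(1+\varepsilon\partial+2\varepsilon^2uy)\dot y=(1-\varepsilon^2y^2)h.$$

By (2), the adjoint of the operator on the left maps $z$ to $u$. Thus

$$2\,dA_\varepsilon(u)h=\int(yh+u\dot y)=\int\big(y+z(1-\varepsilon^2y^2)\big)h=2\langle r,h\rangle .$$

Let $\gamma=1-2\varepsilon^2g$. Then (2) says that $\varepsilon y'=u-\varepsilon^2uy^2-y$ and $\varepsilon z'=z-u\gamma$. Therefore

$$\varepsilon p'=\gamma\,\varepsilon y'-\varepsilon^2y^2\,\varepsilon z'=u\gamma-p,\qquad \varepsilon g'=z\,\varepsilon y'+y\,\varepsilon z'=u(z-p).$$

It follows that $\varepsilon r'=\frac12(z-p)$ and $\varepsilon^2r''=r-u\gamma$. This gives the first two identities in (5), and shows that $r''\in H^2$. The third identity is $r^2-\varepsilon^2r'^2=zp=g-\varepsilon^2g^2$. ∎

**Lemma 3.** *Let $V=u''-2u^3$. Uniformly on $\mathcal O$,*

$$r_\varepsilon=u+\varepsilon^2V+\varepsilon^4G(u)+O(\varepsilon^5)\qquad\text{in }H^{-3}.$$

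*Proof.* By (5) and (4), we have in $H^{-1}$

$$\tilde r:=\frac{r-u}{\varepsilon^2}=r''-2ug=V+O(\varepsilon),$$

$$\tilde g:=\frac{g-u^2}{\varepsilon^2}=(r+u)\tilde r+g^2-r'^2=2uV+u^4-u'^2+O(\varepsilon).$$

Hence, in $H^{-3}$,

$$\frac{\tilde r-V}{\varepsilon^2}=\tilde r''-2u\tilde g=V''-4u^2V-2u^5+2uu'^2+O(\varepsilon).$$

Since $V''=u''''-6u^2u''-12uu'^2$, the right side is $G(u)+O(\varepsilon)$. ∎

**Lemma 4.** *For $u\in\mathcal O$ and $0<\delta,\varepsilon\le\varepsilon_0$,*

$$\langle u,r_\varepsilon'\rangle=\langle r_\delta,r_\varepsilon'\rangle=\langle G(u),r_\varepsilon'\rangle=0 .$$

*Proof.* The first pairing is $\frac12\int g_\varepsilon'=0$. Using this and (5), we get

$$\langle r_\delta,r_\varepsilon'\rangle=\delta^2J,\qquad J=\int(r_\delta''r_\varepsilon'-g_\delta g_\varepsilon').$$

Both $\langle r_\delta,r_\varepsilon'\rangle$ and $J$ change sign when $\delta$ and $\varepsilon$ are exchanged. So $\delta^2J=\varepsilon^2J$, and $J=0$ if $\delta\neq\varepsilon$. If $\delta=\varepsilon$, then $J=0$ by antisymmetry.

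Now fix $\varepsilon$. Since $r_\varepsilon'\in H^3$, Lemma 3 gives

$$0=\langle r_\delta,r_\varepsilon'\rangle=\delta^2\langle V,r_\varepsilon'\rangle+\delta^4\langle G(u),r_\varepsilon'\rangle+O(\delta^5)\qquad(\delta\to0).$$

Both coefficients must vanish. ∎

## 3. The approximate flows and uniqueness

For $0<\varepsilon\le\varepsilon_0/2$, set

$$G_\varepsilon=\frac{r_\varepsilon-2r_{\sqrt2\,\varepsilon}+r_{\sqrt3\,\varepsilon}}{2\varepsilon^4},\qquad X_\varepsilon=\partial G_\varepsilon .$$

This second difference in $\varepsilon^2$ removes the first two terms in Lemma 3, so

$$\sup_{u\in\mathcal O}\|X(u)-X_\varepsilon(u)\|_{H^{-4}}\le C\varepsilon. \tag{6}$$

For fixed $\varepsilon$, the vector field $X_\varepsilon:\mathcal O\to H^2$ is smooth and bounded. By Lemma 4, its flow $\Phi_t^\varepsilon$ conserves $E$ and all $A_\delta$ with $0\le\delta\le\varepsilon_0$. Here $A_0=\frac12\int u^2$.

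The flow is global in $\mathcal O$. Indeed, a trajectory has bounded speed, so it has a limit in $H^2$ at any finite endpoint of its interval of existence. That limit lies in $\mathcal O$ because $E$ is conserved, so the trajectory continues.

**Proposition 5.** *If $u:I\to\mathcal O$ is a solution of (1) and $0\in I$, then*

$$\|u(t)-\Phi^\varepsilon_tu_0\|_{H^{-4}}\le C\varepsilon|t|\qquad(t\in I),$$

*with the constant $C$ of (6).*

*Proof.* Fix $\varepsilon$ and write $\Phi=\Phi^\varepsilon$. No bound in Steps 1 and 2 needs to be uniform in $\varepsilon$.

*Step 1: the derivative of the flow acts on $H^{-3}$.* Since $G_\varepsilon$ is a gradient, $dG_\varepsilon(f):H^2\to H^3$ is symmetric for $\langle\cdot,\cdot\rangle$. Its transpose therefore extends it to a bounded operator $H^{-3}\to H^{-2}$, which depends on $f\in\mathcal O$ continuously in norm. Thus $dX_\varepsilon(f)=\partial\, dG_\varepsilon(f)$ is bounded on $H^{-3}$ as well as on $H^2$.

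Let $D_\sigma(f)$ be the solution operator in $H^{-3}$ of the linear ODE

$$\frac{dZ}{d\sigma}=dX_\varepsilon(\Phi_\sigma f)\,Z. \tag{7}$$

It is norm-continuous in $(\sigma,f)\in\mathbb R\times\mathcal O$. Since (7) is the variational equation of the flow, $D_\sigma(f)$ agrees with $d\Phi_\sigma(f)$ on $H^2$.

*Step 2: the flow preserves $X$.* By Lemma 4, $\langle G,\partial G_\varepsilon\rangle=0$ on $\mathcal O$. Differentiate in a direction $h\in H^2$, and use the symmetry of $dG:H^2\to H^{-2}$ and of $dG_\varepsilon$:

$$0=\langle dG\,h,X_\varepsilon\rangle-\langle X,dG_\varepsilon\,h\rangle=\langle dG\,X_\varepsilon-dG_\varepsilon\,X,\;h\rangle .$$

Hence $dG\,X_\varepsilon=dG_\varepsilon\,X$, and applying $\partial$ gives $dX\,X_\varepsilon=dX_\varepsilon\,X$ in $H^{-3}$. This says that $Z(\sigma)=X(\Phi_\sigma f)$ solves (7). Therefore

$$D_\sigma(f)X(f)=X(\Phi_\sigma f). \tag{8}$$

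*Step 3: comparison.* Let $v(\tau)=\Phi_{t-\tau}(u(\tau))$ for $\tau$ between $0$ and $t$. For $\tau'$ near $\tau$, the segment $u_\theta=(1-\theta)u(\tau)+\theta u(\tau')$ lies in $\mathcal O$, and

$$\Phi_\sigma(u(\tau'))-\Phi_\sigma(u(\tau))=\Big(\int_0^1D_\sigma(u_\theta)\,d\theta\Big)\big(u(\tau')-u(\tau)\big).$$

Take $\sigma=t-\tau'$, divide by $\tau'-\tau$, and let $\tau'\to\tau$. The limit exists in $H^{-3}$ by Step 1, because $u\in C(I;H^2)\cap C^1(I;H^{-3})$. So the chain rule applies to $v$, and by (8),

$$\frac{dv}{d\tau}=D_{t-\tau}(u(\tau))X(u(\tau))-X_\varepsilon(v)=X(v)-X_\varepsilon(v).$$

The path $v$ stays in $\mathcal O$, with $v(0)=\Phi_tu_0$ and $v(t)=u(t)$. Integrate and use (6). ∎

**Proof of Theorem 1(b).** On a compact interval, any two solutions take values in $\mathcal O$ if $R$ is large. If they have the same datum $u_0$, both equal $\lim_{\varepsilon\to0}\Phi^\varepsilon_tu_0$ by Proposition 5. ∎

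## 4. Compactness, existence and continuity

We next show that the quantities $A_\varepsilon$ control high frequencies in every $H^s$, $s\ge 2$.

**Lemma 6.** *Let $m\ge2$ be an integer, $u\in\mathcal O$ and $\|u\|_{H^m}\le M$. There is a polynomial $Q_u$ of degree at most $m$ such that*

$$2A_\varepsilon(u)=\sum_n\frac{|\hat u(n)|^2}{1+\varepsilon^2n^2}+Q_u(\varepsilon^2)+O(\varepsilon^{2m+2})$$

*for small $\varepsilon$. The smallness condition and the implicit constant depend only on $m$, $M$ and $R$.*

*Proof.* We first record that, for $j\ge2$ and $\alpha_1+\dots+\alpha_j\le2m$,

$$\Big|\int\partial^{\alpha_1}f_1\cdots\partial^{\alpha_j}f_j\Big|\lesssim\prod_i\|f_i\|_{H^m}. \tag{9}$$

Indeed, when $n_1+\dots+n_j=0$, the two largest frequencies are comparable, so each of them can absorb $m$ derivatives. Estimate the Fourier coefficients of those two factors in $\ell^2$ and those of the others in $\ell^1$.

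Assume first that $u$ is smooth; then so is $y$. Let $w=(1-\varepsilon\partial)^{-1}u$. By (2),

$$2A_\varepsilon(u)=\sum_n\frac{|\hat u(n)|^2}{1+\varepsilon^2n^2}-\varepsilon^2\int wuy^2 .$$

By a *form of order $k$* we mean a finite linear combination of integrals as in (9), with $f_i\in\{u,y,w\}$, with $\sum\alpha_i\le k$, and with coefficients that are fixed polynomials in $\varepsilon$. In such a form, replace the factors $y$ and $w$ by $u$, one at a time, using

$$y=u-\varepsilon(y'+\varepsilon uy^2),\qquad w=u+\varepsilon w' .$$

This writes a form of order $k$ as a number independent of $\varepsilon$, plus $\varepsilon$ times a form of order $k+1$.

Start from $\int wuy^2$, which has order $0$, and apply this step $2m$ times. We obtain a polynomial in $\varepsilon$ of degree less than $2m$, plus $\varepsilon^{2m}$ times a form of order $2m$. The last form is bounded by (3) and (9). The coefficients of the polynomial are continuous in $u\in H^m$ by (9), so the resulting estimate extends to non-smooth $u$ by density.

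This proves the expansion for both signs of $\varepsilon$, with a polynomial in $\varepsilon$ of degree at most $2m+1$ in place of $Q_u(\varepsilon^2)$. To remove its odd part, let $y_\pm$ solve the first equation in (2) with parameter $\pm\varepsilon$. Then

$$\partial\log(1+\varepsilon^2y_+y_-)=\varepsilon u(y_--y_+),$$

so $A_\varepsilon=A_{-\varepsilon}$. Average the expansions at $\varepsilon$ and $-\varepsilon$. ∎

For $u\in\mathcal O$, let

$$\operatorname{Iso}(u)=\{v\in\mathcal O: A_\varepsilon(v)=A_\varepsilon(u)\text{ for all }0\le\varepsilon\le\varepsilon_0\}.$$

Below, $N$, $N'$ and $N_0$ range over $1,2,4,\dots$.

**Proposition 7.** *Let $s\ge2$, and let $K\subset\mathcal O$ be a compact subset of $H^s$. Then $K^*=\bigcup_{u\in K}\operatorname{Iso}(u)$ is relatively compact in $H^s$, and*

$$\lim_{N_0\to\infty}\ \sup_{u\in K}\ \sum_{N\ge N_0}N^{2s}\sup_{v\in\operatorname{Iso}(u)}\ \sum_{|n|\ge N}|\hat v(n)|^2=0. \tag{10}$$

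*Proof.* Suppose that $K^*$ is bounded in $H^m$ for an integer $m$ with $2\le m\le s$. This is true for $m=2$.

For $v\in K^*$ and large $N$, consider the finite difference

$$2\sum_{l=0}^{m+1}(-1)^l\binom{m+1}{l}A_{\sqrt l/N}(v).$$

It is constant on each set $\operatorname{Iso}(u)$, and it annihilates the polynomial in Lemma 6. For $\xi\ge0$, partial fractions give

$$\sum_{l=0}^{m+1}\binom{m+1}{l}\frac{(-1)^l}{1+l\xi}=\prod_{l=1}^{m+1}\frac{l\xi}{1+l\xi}\sim\min(1,\xi)^{m+1}.$$

Put $S_N(v)=\sum_n\min(1,|n|/N)^{2m+2}|\hat v(n)|^2$. Taking $\xi=n^2/N^2$, we obtain from Lemma 6

$$S_N(v)\lesssim S_N(u)+N^{-2m-2}\qquad(u\in K,\ v\in\operatorname{Iso}(u)), \tag{11}$$

uniformly for all large $N$.

If $m+1\le s$, multiply (11) by $N^{2m+2}$ and let $N\to\infty$. This shows that $K^*$ is bounded in $H^{m+1}$. By induction, (11) holds with $m=\lfloor s\rfloor$.

For this $m$ we have $0<s<m+1$. Summing geometric series gives

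$$\sum_NN^{2s}S_N(u)\lesssim\|u\|_{H^s}^2,\qquad \sum_NN^{2s-2m-2}<\infty.$$

The tails of the first series are continuous functions of $u\in H^s$ that decrease to zero. By Dini's theorem, they tend to zero uniformly on $K$. Since $\sum_{|n|\ge N}|\hat v(n)|^2\le S_N(v)$, (11) implies (10).

Finally, (10) shows that $\sum_{|n|\ge N_0}|n|^{2s}|\hat v(n)|^2\to0$ uniformly on $K^*$. As $K^*$ is bounded in $L^2$, it is relatively compact in $H^s$. ∎

**Proof of Theorem 1(a).** Take $R>E(u_0)$. The curves $u^\varepsilon(t)=\Phi^\varepsilon_tu_0$ lie in $\operatorname{Iso}(u_0)$, whose closure in $H^s$ is compact. By (6), they are uniformly Lipschitz in $H^{-4}$.

On a compact subset of $H^s$, the $H^{-4}$ and $H^s$ metrics are uniformly equivalent. So the curves are equicontinuous in $H^s$. By Arzelà–Ascoli, they converge along a sequence $\varepsilon\to0$, locally uniformly in time, to some $u\in C(\mathbb R;H^s)$.

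By (6), we may pass to the limit in $u^\varepsilon(t)=u_0+\int_0^tX_\varepsilon(u^\varepsilon)\,dt'$. Thus $u$ solves (1). The values of $E$ and $A_\delta$ also pass to the limit, so

$$u(t)\in\operatorname{Iso}(u_0)\qquad\text{for all }t. \tag{12}$$

In particular, the orbit is relatively compact in $H^s$. ∎

**Proof of Theorem 1(c).** Let $u_{0,j}\to u_0$ in $H^s$. Put $K=\{u_0\}\cup\{u_{0,j}:j\ge1\}$, and choose $R$ so that $K\subset\mathcal O$. The corresponding solutions $u_j$ take values in $K^*$ by (12), and they are uniformly Lipschitz in $H^{-3}$.

As above, every subsequence has a further subsequence that converges in $C([-T,T];H^s)$ to a solution with datum $u_0$. By (b), that solution is $u$. Hence $u_j\to u$. ∎

## 5. Membership in the short-time space

Well-posedness is now proved. It remains to verify the additional regularity (d), which is part of the statement in [14].

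We recall the definition of $F^s(T)$. Let $\chi_0$ be a smooth bump function, supported in $[-2,2]$ and equal to $1$ on $[-1,1]$. For $j\ge1$, let $\chi_j(\xi)=\chi_0(2^{-j}\xi)-\chi_0(2^{1-j}\xi)$. Let $P_k$ be the spatial Fourier multiplier with symbol $\chi_k$. Put

$$\mu(n)=n^5+c_1n^3+c_2n,\qquad c_1=10\int u_0^2,\qquad c_2=10\int(u_0'^2+u_0^4).$$

Our normalized measure is the one in which products become convolutions without factors of $2\pi$, as in the derivation of $\mu$ in [14, §2]. The exact values of $c_2$ and of the constant $20$ in (d) will play no role.

With $\mathcal F$ the space-time Fourier transform, set

$$\|f\|_{F_k}=\sup_{t_0\in\mathbb R}\sum_{j\ge0}2^{j/2}\Big\|\chi_j(\tau-\mu(n))\,\mathcal F\big[\chi_0(2^{2k}(t-t_0))f\big]\Big\|_{L^2_\tau\ell^2_n}.$$

We use this norm also for functions whose frequencies are not confined to the support of $\chi_k$. The space $F^s(T)$ is defined by $\sum_k2^{2sk}\|P_kf\|_{F_k(T)}^2<\infty$, where $F_k(T)$ is the restriction of $F_k$ to $[-T,T]$.

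The function in (d) is $\Gamma u$, where

$$\Gamma f(t,x)=\eta(t)f(t,x-\beta(t)),\qquad \beta(t)=20\int_0^t\|u(t')\|_{L^4}^4\,dt'.$$

It is continuous in $H^s$, because translations are strongly continuous. Since $\Gamma$ commutes with $P_k$, it suffices to prove

$$\sum_{k\ge0}2^{2sk}\|\Gamma P_ku\|_{F_k}^2<\infty. \tag{13}$$

Write $N=2^k$ and $\|\cdot\|=\|\cdot\|_{L^\infty_tL^2_x}$. Constants may now depend on $u_0$ and $\eta$. Let

$$L=\partial_t-\partial^5+c_1\partial^3-c_2\partial,$$

which has symbol $i(\tau-\mu(n))$. In this section, $O(B)$ denotes a function with spatial frequencies $|n|\lesssim N$ and norm $\|\cdot\|\lesssim B$. Thus $\partial\, O(B)=O(NB)$.

**Step 1: a linear bound.** If $f$ has frequencies $|n|\lesssim N$ and $\lambda\ge N^2$, then

$$\|\Gamma f\|_{F_k}\lesssim N^{-1}\big(\lambda^{1/2}\|f\|+\lambda^{-1/2}\|Lf\|\big). \tag{14}$$

To see this, let $\tilde f=\chi_0(N^2(t-t_0))\Gamma f$. Its time support has length at most $4N^{-2}$, and $d\beta/dt$ is bounded. Hence

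$$\|\tilde f\|_{L^2_{t,x}}\lesssim N^{-1}\|f\|,\qquad \|L\tilde f\|_{L^2_{t,x}}\lesssim N^{-1}\big(\|Lf\|+N^2\|f\|\big).$$

By Plancherel, the terms with $2^j\le\lambda$ contribute $\lesssim\lambda^{1/2}\|\tilde f\|_{L^2}$, and the others contribute $\lesssim\lambda^{-1/2}\|L\tilde f\|_{L^2}$. This proves (14).

Since $u_t$ is bounded in $H^{-3}$, (14) shows that the term $k=0$ in (13) is finite. From now on, $k\ge1$.

**Step 2: the equation for $u_k=P_ku$.** Split $u=q+h$, where $q$ contains the frequencies $|n|\le N/16$. Set $d_k=N^{-1}\|h'\|$. Then

$$d_k^2\lesssim\sum_{N'\ge N/32}(N'/N)^2\sup_t\sum_{|n|\ge N'}|\hat u(t,n)|^2.$$

Since $s>1$, exchanging the sums and using (10) and (12) gives

$$\sum_{k\ge1}2^{2sk}d_k^2<\infty. \tag{15}$$

We have $\|u_k\|\lesssim\|h\|\lesssim d_k$. The functions $q$ and $h$ are bounded in $H^2\subset W^{1,\infty}$, uniformly in $t$ and $k$. In view of their frequency supports,

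$$\|h\|_{L^\infty}\lesssim N^{-1},\qquad\|\partial^j(q^2)\|_{L^\infty}\lesssim N^{j-1}\quad(j\ge1). \tag{16}$$

Rewrite (1) as

$$u_t=\partial^5u-\tfrac{10}3\partial^3(u^3)+\partial(10uu'^2+6u^5).$$

The operator $P_k$ annihilates $q^3$, $qq'^2$ and $q^5$. Every other term contains a factor $h$ or $h'$. Therefore

$$P_k(10uu'^2+6u^5)=O(Nd_k),$$

$$P_k(u^3)=3P_k(q^2h)+O(d_k/N)=3q^2u_k+O(d_k/N).$$

The last equality uses the commutator bound $\|[P_k,f]h\|_{L^2}\lesssim N^{-1}\|f\|_{H^2}\|h\|_{L^2}$. It follows from $|\chi_k(n)-\chi_k(n')|\lesssim|n-n'|/N$ and Young's inequality.

Let $b$ be the mean-zero primitive of $q^2-\int q^2$. By conservation of $A_0$, we have $c_1=10\int q^2+10\int h^2$, and $\int h^2\lesssim N^{-2}$. Using (16), we conclude that

$$Lu_k=-10\,b'\,\partial^3u_k+O(N^2d_k). \tag{17}$$

**Step 3: one correction.** Let $\rho=2b\,\partial^{-1}u_k$. By the Leibniz rule and (16),

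$$L\rho=-10\,b'\,\partial^3u_k+2b\,\partial^{-1}Lu_k+2b_t\,\partial^{-1}u_k+O(N^2d_k).$$

The second term on the right is $O(N^2d_k)$, because $Lu_k=O(N^3d_k)$ has frequencies $|n|\sim N$. The third term is also $O(N^2d_k)$, because

$$\|b_t\|_{L^\infty_x}\lesssim\|qq_t\|_{L^1_x}\lesssim\|q_t\|_{L^2_x}\lesssim N^3\|u_t\|_{H^{-3}}\lesssim N^3.$$

Comparing with (17), we obtain

$$u_k-\rho=O(d_k),\qquad L(u_k-\rho)=O(N^2d_k),$$

$$\rho=O(d_k/N),\qquad L\rho=O(N^3d_k).$$

Apply (14) to $u_k-\rho$ with $\lambda=N^2$, and to $\rho$ with $\lambda=N^4$. This gives $\|\Gamma u_k\|_{F_k}\lesssim d_k$. Now (15) implies (13), which proves (d) and completes the proof of Theorem 1. ∎
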